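\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bF}{\mathbf F}
\newcommand{\bV}{\mathbf V}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathbb W}
\newcommand{\Y}{\mathbb Y}
\newcommand{\sC}{\mathsf C}
\newcommand{\sk}{\mathsf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathscr Z}
\newcommand{\MM}{\mathscr M}
\newcommand{\wto}{\rightharpoonup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Nonlinear Poroelasticity without Compactness:\\ Local Damage and Thin Plates}
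\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study two Biot systems whose coefficients depend on a quantity that is not smoothed in space. In the first, the stiffness and permeability of a quasi-static body depend on damage variables that obey a local rate law. We construct global weak solutions for large data, with no damage gradient, spatial averaging or relaxation. To our knowledge this is new even for a dry elastic body. The second system is the poroelastic plate, in which fluid diffuses only across the thickness. For every continuous, bounded and uniformly positive dependence of the permeability on the fluid content, we prove existence of weak solutions, with or without inertia. Without inertia they are unique. We adapt the multi-valued fixed point scheme of Bociu and Webster, and replace its compactness step by a Gr\"onwall argument at each material point.
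\vskip.25cm
\noindent {\em 2020 AMS}: 74F10, 74A45, 74K20, 76S05, 35D30, 35Q74
\end{abstract}

\section{Introduction}

Biot's theory describes a deformable solid whose pores are filled with a slowly moving fluid. Its linear version is well understood \cite{show}. In rock, concrete, bone and soft tissue, however, the coefficients respond to the loading. Pores open and close, which changes the permeability. Microcracks accumulate, which lowers the stiffness.

For the first effect in a three-dimensional body there is a good existence theory \cite{cao,bgsw,BW,BMW}. Our starting point is the construction of Bociu and Webster \cite{BW}. They freeze the argument of the permeability, and assign to it the set of {\em all} weak solutions of the resulting linear problem that obey the a priori estimates. This set is convex. A fixed point theorem for correspondences therefore applies, and uniqueness for the linear problem is never needed. The required compactness of the fluid content comes from elliptic regularity and the Aubin--Lions lemma. We treat two standard models in which the energy estimates give no such compactness.

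The first comes from continuum damage mechanics \cite{kachanov,lemaitre}. The stiffness at a point depends on a variable that evolves by an ordinary differential equation, driven by the strain at the same point. For rate-independent laws this is known to produce microstructure \cite{FM,FG}. In computational mechanics it has long been argued that rate dependence alone regularizes softening \cite{needleman,allix}. The global existence theorems we know for such laws in several dimensions nevertheless add a damage gradient or a spatial average. The question is whether the local, rate-dependent model has global solutions as it stands.

The second is the poroelastic plate derived in \cite{MM} and studied in \cite{GW,BCMW}. Its pressure depends on three space variables but diffuses in only one. The existing theory takes the permeability of the plate to be given. The question is whether it may depend on the fluid content, as it does in the bulk.

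{\bf In summary}: Both questions have a positive answer, under the assumptions listed below. Spatial oscillations are not damped in either model, but we show that they cannot be created.

\subsection{PDE Models}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. Let $T>0$ be arbitrary and set $Q=(0,T)\times\Omega$. The boundary $\Gamma$ consists of a closed part $\Gamma_D$ of positive measure and a possibly empty remainder $\Gamma_N$. As in \cite{HMW}, the set $\Omega\cup\Gamma_N$ is assumed regular in Gr\"oger's sense.

The unknowns are the displacement $\bu$, the pressure $p$, and the damage $z\in[0,1]^N$, where $z=0$ means intact material. We write $e=\eps(\bu)$ for the symmetric gradient, and $\xi=(e,p)$.
\vskip.2cm

\noindent\underline{Constitutive Equations:} The total stress and the fluid content are
$$\mathbf T=\C(x,z)e-\alpha p\,\mathbf I,\qquad \zeta=c_0p+\alpha\nabla\cdot\bu .$$
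The constants $c_0,\alpha\ge0$ are not both zero. Incompressible constituents correspond to $c_0=0$. The Darcy velocity is $-k(x,z,\xi)\nabla p$. Each $z_i$ grows at the rate $G_i(x,z,\xi)\geq0$ until it reaches $1$.
\vskip.2cm

\noindent\underline{Damage System:} Balance of momentum and mass give
\begin{equation}\label{D}
\begin{cases}
-\nabla\cdot[\C(x,z)\eps(\bu)-\alpha p\,\mathbf I]=\bF&\text{in }Q,\\
\zeta_t-\nabla\cdot[k(x,z,\xi)\nabla p]=S&\text{in }Q,\\
\partial_tz_i=G_i(x,z,\xi)\,\mathbf 1_{\{z_i<1\}},\quad i=1,\dots,N,&\text{in }Q,\\
\bu=0\text{ on }\Gamma_D,\quad \mathbf T\mathbf n=0\text{ on }\Gamma_N,\quad p=0\text{ on }\Gamma,\\
\zeta(0)=\zeta_0,\quad z(0)=z_0 .
\end{cases}
\end{equation}
If $\alpha=0$ and $G$ does not depend on $p$, then $(\bu,z)$ decouples from the pressure. We call this the {\em dry problem}. All coefficients are measurable in $x$, and we usually omit this argument.

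\begin{assumption}[Stiffness and Permeability]\label{A1}
The tensor $\C$ is a symmetric operator on symmetric matrices, and $k$ is a symmetric matrix that is continuous in $(z,\xi)$. There are positive constants such that
\begin{equation}\label{bounds}
\lambda_1\le \C\le\lambda_2,\qquad k_1\le k\le k_2
\end{equation}
as quadratic forms. Moreover, $\C$ is nonincreasing in each $z_i$, and $|\C(z)-\C(\tilde z)|\le L|z-\tilde z|$.
\end{assumption}

\begin{assumption}[Rate Law]\label{A2}
We have $G_i\ge0$, $|G(z,0)|\le L$, and
$$|G(z,\xi)-G(z,\tilde\xi)|\le L(1+|\xi|+|\tilde\xi|)|\xi-\tilde\xi|,\qquad |G(z,\xi)-G(\tilde z,\xi)|\le L(1+|\xi|^2)|z-\tilde z| .$$
\end{assumption}

\begin{remark}
The main example has $N=1$ and $\C=a(z)\C_0$, with $a\in C^{1,1}$ positive and nonincreasing. Damage is driven by the energy release rate:
$$\eta\, z_t=\big(-\tfrac12a'(z)\,\C_0e:e-Y_0(z)\big)_+ .$$
Here $\eta>0$ is a viscosity and $Y_0$ is a Lipschitz threshold. Bounded-rate laws of the type in \cite{allix} are also covered. No convexity of the energy in $(e,z)$ is assumed.
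\end{remark}

\noindent\underline{Plate System:} Let $\omega\subset\R^2$ be the mid-surface and $I=(-1,1)$ the scaled thickness. The deflection $w(t,y)$ and the pressure $p(t,y,s)$ satisfy
\begin{equation}\label{P}
\begin{cases}
\rho w_{tt}+D\Delta^2w+\Delta\int_I s\,p\,ds=f&\text{in }(0,T)\times\omega,\\
\zeta_t-\partial_s[k_p(\zeta)\partial_sp]=g,\qquad \zeta=p-s\Delta w&\text{in }(0,T)\times\omega\times I,\\
\partial_sp=0&\text{at }s=\pm1,\\
\zeta(0)=\zeta_0,\quad\text{and if }\rho>0,\quad w(0)=w_0,\ w_t(0)=w_1 .
\end{cases}
\end{equation}
Here $\Delta$ acts in $y$, $D>0$ and $\rho\ge0$. The storage and coupling coefficients of the plate are positive and have been scaled to one.

\begin{assumption}[Plate]\label{A3}
The function $k_p:\R\to[k_1,k_2]$ is continuous. The plate is hinged or clamped. The bounded domain $\omega$ is smooth, or convex in the hinged case.
\end{assumption}

\section{Main Results}

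\subsection{Notation and Function Spaces}

The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$ of the spatial domain in question, and $\langle\cdot,\cdot\rangle$ is a duality pairing. For the damage system we use
$$\bV=\{\bv\in H^1(\Omega)^d:\bv=0\text{ on }\Gamma_D\},\qquad V=H^1_0(\Omega),$$
with the norms $\|\eps(\bv)\|$ and $\|\nabla q\|$.

For the plate, $\W=H^2(\omega)\cap H^1_0(\omega)$ in the hinged case and $\W=H^2_0(\omega)$ in the clamped case, with the norm $\|\Delta w\|$. We set $\Y=L^2(\omega;H^1(I))$ and $\omega_T=(0,T)\times\omega$. On $L^2(\omega_T)$ we also use the weaker norm
$$|\gamma|_*=\Big\|\int_0^{\,\cdot}\gamma(\tau)\,d\tau\Big\|_{L^2(\omega_T)} .$$

\subsection{Weak Solutions}

The data for \eqref{D} are a measurable $z_0:\Omega\to[0,1]^N$ and
$$\bF\in L^2(Q)^d\cap H^1(0,T;\bV'),\qquad S\in L^2(0,T;V'),\qquad \zeta_0=c_0p_0+\alpha\nabla\cdot\bu_0,$$
with $\bu_0\in\bV$ and $p_0\in L^2(\Omega)$. We put
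$$\mathrm{DATA}=\|\bu_0\|_{\bV}^2+c_0\|p_0\|^2+\|\bF\|^2_{H^1(0,T;\bV')}+\|S\|^2_{L^2(0,T;V')} .$$

Given coefficients $\sC(t,x)$ and $\sk(t,x)$, a {\em weak solution of the linear problem} is a pair $(\bu,p)\in L^2(0,T;\bV\times V)$ with $\zeta\in H^1(0,T;V')$ and $\zeta(0)=\zeta_0$, such that for a.e.\ $t$
\begin{align}
(\sC\,\eps(\bu),\eps(\bv))-\alpha(p,\nabla\cdot\bv)&=(\bF,\bv)\qquad\forall\,\bv\in\bV,\label{w1}\\
\langle\zeta_t,q\rangle+(\sk\nabla p,\nabla q)&=\langle S,q\rangle\qquad\forall\,q\in V.\label{w2}
\end{align}

\begin{definition}[Damage System]\label{defD}
A triple $(\bu,p,z)$ is a weak solution of \eqref{D} if $(\bu,p)$ solves the linear problem with $\sC=\C(z)$ and $\sk=k(z,\xi)$, and if for a.e.\ $x$ and all $t$, $i$,
\begin{equation}\label{ode}
z_i(t,x)=\min\Big\{1,\ z_{0,i}(x)+\int_0^tG_i\big(x,z(\tau,x),\xi(\tau,x)\big)\,d\tau\Big\}.
\end{equation}
Let $\nu$ be a probability measure on $\R^{1+d}$, and let $J\xi=\nu*\xi$, with $\xi$ extended by zero outside $Q$. The {\em $\nu$-averaged problem} is obtained by replacing $\xi$ with $J\xi$ in $k$ and $G$. The choice $\nu=\delta_0$ gives back \eqref{D}.
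\end{definition}

The data for \eqref{P} are $f\in H^1(0,T;\W')$, $g\in L^2(\omega_T\times I)$ and $\zeta_0\in L^2(\omega\times I)$. If $\rho>0$, they also include $w_0\in\W$ and $w_1\in L^2(\omega)$.

\begin{definition}[Plate System]\label{defP}
A weak solution of \eqref{P} is a pair
$$w\in L^\infty(0,T;\W),\qquad p\in L^\infty(0,T;L^2(\omega\times I))\cap L^2(0,T;\Y),$$
with $\zeta\in H^1(0,T;\Y')$, $\rho w_t\in L^\infty(0,T;L^2(\omega))$ and $\rho w_{tt}\in L^2(0,T;\W')$. It attains the initial conditions, and for a.e.\ $t$ it satisfies
\begin{align}
\langle\rho w_{tt},v\rangle+D(\Delta w,\Delta v)+\Big(\int_Isp\,ds,\Delta v\Big)&=\langle f,v\rangle\qquad\forall\,v\in\W,\label{p1}\\
\langle\zeta_t,\varphi\rangle+(k_p(\zeta)\partial_sp,\partial_s\varphi)&=(g,\varphi)\qquad\forall\,\varphi\in\Y.\label{p2}
\end{align}
\end{definition}

\subsection{Main Results and Comparison to Earlier Work}

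We begin with the linear problem, for which the result is standard. Call $(\sC,\sk)$ {\em admissible} if these coefficients are measurable and symmetric, obey \eqref{bounds}, and $t\mapsto\sC(t,x)$ is nonincreasing.

\begin{theorem}[Linear Problem]\label{thL}
For admissible coefficients the linear problem has a weak solution with
\begin{equation}\label{est}
\|\bu\|^2_{L^\infty(0,T;\bV)}+c_0\|p\|^2_{L^\infty(0,T;L^2)}+\|p\|^2_{L^2(0,T;V)}+\|\zeta_t\|^2_{L^2(0,T;V')}\le C_*\,\mathrm{DATA}.
\end{equation}
The constant $C_*$ depends only on $\Omega$, $\Gamma_D$, $T$ and the constants in \eqref{bounds}.
\end{theorem}

Our principal result is the following.

\begin{theorem}[Local Damage]\label{thD}
Under Assumptions \ref{A1} and \ref{A2}, for all data as above, system \eqref{D} has a weak solution on $(0,T)$ that satisfies \eqref{est}. In particular, the dry problem has a global weak solution.
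\end{theorem}

It rests on a stability theorem. The theorem also shows that models with averaged strain, in the spirit of \cite{PB}, converge to the local model as their internal length vanishes.

\begin{theorem}[Vanishing Internal Length]\label{thC}
Let Assumptions \ref{A1} and \ref{A2} hold. Let $\nu_n$ be probability measures supported in balls about the origin whose radii tend to zero. Let $(\bu_n,p_n,z_n)$ be weak solutions of the $\nu_n$-averaged problems, with fixed data, that satisfy \eqref{est}. Then a subsequence converges strongly in $L^2(0,T;\bV)\times L^2(Q)\times L^2(Q)^N$ to a weak solution of \eqref{D} that satisfies \eqref{est}.
\end{theorem}

For the plate we have:

\begin{theorem}[Nonlinear Plate]\label{thP}
Under Assumption \ref{A3}, for every $\rho\ge0$ and all data as above, system \eqref{P} has a weak solution on $(0,T)$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thU}
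Let the assumptions of the respective existence theorems hold.
\begin{itemize}
\item If $\rho=0$, the weak solution of \eqref{P} is unique. Solutions with the same $g$ and $\zeta_0$, and with loads $f$ and $\tilde f$, satisfy $\|w-\tilde w\|_{L^\infty(0,T;\W)}\le C\|f-\tilde f\|_{L^\infty(0,T;\W')}$.
\item If the dry problem has a weak solution with $\eps(\bu)\in L^2(0,T;L^\infty(\Omega))$, then it has no other weak solution.
\end{itemize}
\end{theorem}

\begin{remark}
The first statement requires neither a modulus of continuity for $k_p$ nor extra regularity of the solution. The uniqueness criteria for the bulk problem in \cite{cao,BW} require both.
\end{remark}

\begin{remark}[Limitations]
The bound $\lambda_1>0$ excludes complete damage. Assumption \ref{A2} excludes rates that grow faster than quadratically, such as Kachanov--Rabotnov laws with large exponents. We do not prove unconditional uniqueness for \eqref{D}, or uniqueness for \eqref{P} with $\rho>0$.
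\end{remark}

\noindent{\bf Difficulties and Relation to Earlier Work:} The estimate \eqref{est} gives only weak convergence of strains. The rate law is nonlinear in the strain, and the stress is a product of the strain with a function of $z$. Strong convergence of either factor thus seems to require strong convergence of the other.

Earlier work breaks this circle by changing the model or the notion of solution. The most common device is the damage gradient of Fr\'emond and Nedjar \cite{FN}. It is used in \cite{BS,KRZ} for viscous laws, in \cite{MR} for rate-independent laws, and in \cite{roubicek} for poroelastic media. The model of \cite{MS} has a local damage variable, but its stiffness depends on a second, smoothed field. Without regularization, rate-independent damage has been treated by relaxation \cite{FM,FG} and by Young measures \cite{FKS}. The closest result we know for an unmodified rate law is that of Shutov and S\"andig \cite{SS} on creep damage. It concerns smooth data and short times. Theorem \ref{thD} is global and allows discontinuous coefficients and initial damage. It also includes the coupling to a pore fluid.

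For the plate, Gurvich and Webster \cite{GW} treat the linear problem with a prescribed, time-dependent permeability. In the multilayered system of \cite{BCMW}, the permeability is nonlinear only in the thick layer, where Aubin--Lions compactness holds. A different, fully averaged plate model is studied in \cite{BCST}. We know of no earlier existence theorem for \eqref{P} with nonconstant $k_p$.

The construction in Section \ref{secFP} follows \cite{BW}, including the device of building the estimates into the correspondence. It suits \eqref{D} because the frozen problem has two rough, time-dependent coefficients, and we have no need to decide whether its solutions are unique. The operator $B$ of Section \ref{secB} is the plate analogue of the pressure-to-dilation map of \cite{show,BW}.

The new step is the passage to the local model. We show that the defect $\beta$ of strong convergence of the strain, and the defect $\theta$ of the damage, satisfy
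$$\beta\le C|e|^2\theta,\qquad \theta(t)\le C\int_0^t\big[(1+|\xi|^2)\theta+\beta\big]d\tau$$
{\em at almost every point}. Only the weak limit $\xi$ appears in the coefficients, and $|\xi(\cdot,x)|^2$ is integrable in time for a.e.\ $x$. Gr\"onwall's lemma can therefore be applied pointwise, although it would fail after integration over $\Omega$. The first inequality comes from the div--curl argument of Murat and Tartar \cite{murat}. The idea of propagating a defect with a merely integrable Gr\"onwall coefficient is due to Lions and Masmoudi \cite{LM,masmoudi}, in the context of polymeric flows. For the plate we also use the classical fact that the primitive of a solution of a one-dimensional conservation law obeys a comparison principle.

\section{Fundamental Operators}

\subsection{Elasticity Operator}

We use the following Meyers-type estimate, due to Herzog, Meyer and Wachsmuth \cite[Theorem 1.1 and Proposition 1.2]{HMW}.

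\begin{lemma}\label{meyers}
There are $\sigma\in(2,6]$ and $C$, depending only on $\Omega,\Gamma_D,\lambda_1,\lambda_2$, with the following property. Let $\sC(x)$ be measurable with $\lambda_1\le\sC\le\lambda_2$, and let $\bu\in\bV$ satisfy
$$(\sC\eps(\bu),\eps(\bv))=(\bF,\bv)+(\pi,\nabla\cdot\bv)\qquad\forall\,\bv\in\bV .$$
Then $\|\eps(\bu)\|_{L^\sigma}\le C(\|\bF\|+\|\pi\|_{L^\sigma})$.
\end{lemma}

\subsection{Strain to Damage Map}

\begin{lemma}\label{lemZ}
For every $\xi\in L^2(Q)$, equation \eqref{ode} has a unique solution $z=\ZZ\xi$. It is measurable, and it is absolutely continuous and nondecreasing in $t$. If $\tilde z=\ZZ\tilde\xi$, then for a.e.\ $x$ and all $t$,
\begin{equation}\label{stab}
|z-\tilde z|^2(t,x)\le C\int_0^t\Big[(1+|\tilde\xi|^2)|z-\tilde z|^2+|\xi-\tilde\xi|^2\Big](\tau,x)\,d\tau,
\end{equation}
where $C=C(L,N)$.
\end{lemma}

\begin{proof}
For a.e.\ $x$, \eqref{ode} is a Volterra equation with the integrable Lipschitz constant $L(1+|\xi(\cdot,x)|^2)$. Picard iteration gives a unique solution, measurable in $(t,x)$, and $\partial_tz_i=G_i\mathbf 1_{\{z_i<1\}}$ a.e.

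Write $G_i=G_i(z,\xi)$ and $\tilde G_i=G_i(\tilde z,\tilde\xi)$. We claim that
$$(z_i-\tilde z_i)\,\partial_t(z_i-\tilde z_i)\le(z_i-\tilde z_i)(G_i-\tilde G_i).$$
Equality holds if both variables are below $1$ or both equal $1$. If $z_i=1>\tilde z_i$, the inequality follows from $G_i\ge0$. The remaining case is symmetric.

By Assumption \ref{A2},
$$|G-\tilde G|\le L(1+2|\tilde\xi|)|\xi-\tilde\xi|+L|\xi-\tilde\xi|^2+L(1+|\tilde\xi|^2)|z-\tilde z| .$$
Multiply by $|z-\tilde z|$. Use Young's inequality on the first term and $|z-\tilde z|\le\sqrt N$ on the second. Integration in time gives \eqref{stab}.
\end{proof}

\subsection{Curvature to Moment Map}

Let $\kappa=\Delta w$, so that $\partial_sp=\zeta_s+\kappa$. On a single transverse fiber, the pressure equation asks for $\zeta\in L^2(0,T;H^1(I))\cap H^1(0,T;H^1(I)')$ with $\zeta(0)=\zeta_0$ and
\begin{equation}\label{fiber}
\langle\zeta_t,\varphi\rangle+\int_Ik_p(\zeta)(\zeta_s+\kappa(t))\varphi_s\,ds=\int_Ig\varphi\,ds\qquad\forall\,\varphi\in H^1(I).
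\end{equation}
Its {\em moment} is $m(t)=\int_Is\,\zeta(t,s)\,ds$.

\begin{lemma}\label{lemF}
For $\zeta_0\in L^2(I)$, $g\in L^2((0,T)\times I)$ and $\kappa\in L^2(0,T)$, problem \eqref{fiber} has exactly one solution. Moreover:
\begin{enumerate}
\item[(i)] $\displaystyle\sup_{\tau\le t}\|\zeta(\tau)\|^2+\int_0^t\big(\|\zeta_s\|^2+\|\zeta_t\|^2_{H^1(I)'}+|m_t|^2\big)\le C\Big(\|\zeta_0\|^2+\int_0^t\big(\|g\|^2+\kappa^2\big)\Big)$.
\item[(ii)] Solutions with the same $\zeta_0$ and $g$ satisfy $|m(t)-\tilde m(t)|\le2k_2\int_0^t|\kappa-\tilde\kappa|$.
\item[(iii)] If $\zeta_{0,n}$ and $g_n$ converge strongly and $\kappa_n\wto\kappa$ weakly in $L^2(0,T)$, then $\zeta_n\to\zeta$ in $L^2((0,T)\times I)$ and $m_n\to m$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $k_p(\zeta)$ by $k_p(\bar\zeta)$, with $\bar\zeta\in L^2((0,T)\times I)$. The resulting linear parabolic problem has a unique solution. Testing with $\zeta$ and with $s$ gives (i), uniformly in $\bar\zeta$. By the Aubin--Lions lemma and the continuity of $k_p$, the map $\bar\zeta\mapsto\zeta$ is continuous with relatively compact range. Schauder's theorem gives a solution of \eqref{fiber}. The same tests give (i) for every solution.

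For (ii), set $W(t,s)=\int_{-1}^s(\zeta-\tilde\zeta)$. The choice $\varphi=1$ shows that $W(t,\pm1)=0$. The choice $\varphi=\int_s^1\psi$, with $\psi\in L^2(I)$, shows that $W\in H^1(0,T;L^2(I))$ and
$$W_t=\partial_s\big[K(\zeta)-K(\tilde\zeta)\big]+k_p(\zeta)(\kappa-\tilde\kappa)+\big(k_p(\zeta)-k_p(\tilde\zeta)\big)\tilde\kappa,\qquad K'=k_p .$$

Fix $\eta,R>0$. Since $k_p$ is bounded and continuous, there is $C_{\eta,R}$ such that $|k_p(a)-k_p(b)|\le\eta+C_{\eta,R}|a-b|$ for all $a$ and all $|b|\le R$. Put
$$b(t)=\eta+k_2\mathbf 1_{\{\|\tilde\zeta(t)\|_\infty>R\}},\qquad \Theta(t)=\int_0^t\big(k_2|\kappa-\tilde\kappa|+b|\tilde\kappa|\big)d\tau .$$
Since $W_s=\zeta-\tilde\zeta$, we have
$$(W-\Theta)_t\le\partial_s\big[K(\zeta)-K(\tilde\zeta)\big]+C_{\eta,R}|\tilde\kappa|\,|W_s| .$$
The function $U=(W-\Theta)_+$ vanishes at $s=\pm1$ and at $t=0$. Multiplying by it gives
$$\frac12\frac d{dt}\|U\|^2+k_1\|U_s\|^2\le C_{\eta,R}|\tilde\kappa|\,\|U_s\|\,\|U\| .$$
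As $\tilde\kappa^2$ is integrable, Young's inequality and Gr\"onwall's lemma give $U=0$, that is, $W\le\Theta$.

Now $\tilde\zeta(t)$ is bounded for a.e.\ $t$, so we may let $\eta\to0$ and $R\to\infty$. After exchanging the two solutions, we obtain
$$\|W(t)\|_\infty\le k_2\int_0^t|\kappa-\tilde\kappa|\,d\tau .$$
This proves uniqueness. It also proves (ii), because $m-\tilde m=-\int_IW\,ds$.

For (iii), estimate (i) gives a subsequence along which $\zeta_n$ converges strongly in $L^2$, $\partial_s\zeta_n$ converges weakly, and $m_n$ converges uniformly. Then $k_p(\zeta_n)$ converges boundedly in measure, so the limit solves \eqref{fiber}. By uniqueness, the whole sequence converges.
\end{proof}

Now fix the plate data $\zeta_0$ and $g$, and let $\kappa\in L^2(\omega_T)$. We solve \eqref{fiber} for a.e.\ $y\in\omega$. The solution is measurable in $y$ by (iii). We denote its moment by $\MM\kappa$.

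\begin{corollary}\label{corM}
For $1\le r\le2$, and with $C$ depending on the data,
\begin{align}
\|\MM\kappa(t)-\MM\tilde\kappa(t)\|_{L^r(\omega)}&\le2k_2\int_0^t\|\kappa-\tilde\kappa\|_{L^r(\omega)}\,d\tau,\label{M1}\\
\|\MM\kappa(t)\|^2+\int_0^t\|\partial_t\MM\kappa\|^2d\tau&\le C\Big(1+\int_0^t\|\kappa\|^2d\tau\Big).\label{M2}
\end{align}
If $\kappa_n$ is bounded in $L^2(\omega_T)$ and $|\kappa_n-\kappa|_*\to0$, then $\MM\kappa_n\to\MM\kappa$ in $C([0,T];L^{3/2}(\omega))$.
\end{corollary}

\begin{proof}
The two estimates follow from (ii) and (i). For the last claim, let
$$a_n(y)=\sup_t|\MM\kappa_n-\MM\kappa|(t,y),\qquad E_n(y)=\|\kappa_n(\cdot,y)\|_{L^2(0,T)} .$$
Both are bounded in $L^2(\omega)$. It therefore suffices to show that every subsequence has a further one along which $a_n\to0$ in measure.

Choose it so that the time primitives of $\kappa_n-\kappa$ tend to zero in $L^2(0,T)$ for a.e.\ $y$. Fix such a $y$ and fix $R>0$. Along the indices with $E_n(y)\le R$, we have $\kappa_n(\cdot,y)\wto\kappa(\cdot,y)$. By (iii), $a_n\mathbf 1_{\{E_n\le R\}}\to0$ a.e. Since $|\{E_n>R\}|\le CR^{-2}$, the claim follows.
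\end{proof}

\subsection{Moment to Curvature Map}\label{secB}

Let $D_*=D+\frac23$. Define $\mathcal R:\W'\to\Delta\W\subset L^2(\omega)$ by
$$D_*(\mathcal R\ell,\Delta v)=\langle\ell,v\rangle\qquad\forall\,v\in\W .$$
The restriction of $\mathcal R$ to $L^2(\omega)$ is compact.

Let $B=\Pi/D_*$, where $\Pi$ is the orthogonal projection of $L^2(\omega)$ onto $\Delta\W$. The operator $B$ is also bounded for the $L^{3/2}(\omega)$ norm. Indeed, in the hinged case $\Pi$ is the identity. In the clamped case $\Pi=\Delta(\Delta^2)^{-1}\Delta$, and on a smooth domain $\Delta^2:W_0^{2,r}\to W^{-2,r}$ is an isomorphism for $1<r<\infty$ \cite[Chapter 2]{GGS}.

Equation \eqref{p2} holds exactly when \eqref{fiber} holds on almost every fiber, with $\kappa=\Delta w$. To see this, test with products of a function of $y$ and a function of $(t,s)$. Since $\int_Isp\,ds=m+\frac23\Delta w$, the system \eqref{p1}--\eqref{p2} reduces to
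\begin{equation}\label{red}
\Delta w+B\MM(\Delta w)=\mathcal R(f-\rho w_{tt}).
\end{equation}
The regularity required of $p$ and $\zeta$ then follows from Lemma \ref{lemF}(i).

\section{Solutions of the Linear Problem}

Theorem \ref{thL} is proved in Appendix B. Here we record the properties of the solution set that the fixed point argument uses.

Let $\mathcal K$ be the set of $(\bu,p)\in L^2(0,T;\bV\times V)$ that satisfy \eqref{est} and $\zeta(0)=\zeta_0$. For admissible coefficients, let $\mathscr S(\sC,\sk)$ be the set of weak solutions of the linear problem that lie in $\mathcal K$.

\begin{lemma}\label{lemS}
The set $\mathcal K$ is convex, and it is compact and metrizable in the weak topology. Each set $\mathscr S(\sC,\sk)$ is nonempty and convex. Suppose that admissible coefficients $(\sC_n,\sk_n)$ converge in measure to admissible $(\sC,\sk)$, and that $(\bu_n,p_n)\in\mathscr S(\sC_n,\sk_n)$ converge weakly. Then the limit lies in $\mathscr S(\sC,\sk)$.
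\end{lemma}

\begin{proof}
The left side of \eqref{est} is convex and weakly lower semicontinuous. Along a weakly convergent sequence in $\mathcal K$, the fluid contents converge weakly in $H^1(0,T;V')$, so their initial value is preserved. Thus $\mathcal K$ is a bounded, convex, weakly closed subset of a separable Hilbert space.

The set $\mathscr S(\sC,\sk)$ is nonempty by Theorem \ref{thL}, and convex by linearity. Finally, for fixed $(\bv,q)\in L^2(0,T;\bV\times V)$, the functions $\sC_n\eps(\bv)$ and $\sk_n\nabla q$ converge strongly in $L^2(Q)$. We may therefore pass to the limit in the time integrals of \eqref{w1}--\eqref{w2}.
\end{proof}

\section{Damage Problem -- Existence of Solutions}

We first solve an averaged problem by a multi-valued fixed point argument. We then remove the averaging.

\subsection{The Averaged Problem}\label{secFP}

\begin{proposition}\label{propA}
Suppose that $\nu$ has a smooth, compactly supported density. Then the $\nu$-averaged problem has a weak solution that satisfies \eqref{est}.
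\end{proposition}

\begin{proof}
For $(\bar\bu,\bar p)\in\mathcal K$, set $\bar\xi=J(\eps(\bar\bu),\bar p)$ and $z=\ZZ\bar\xi$, and define
$$\mathscr F(\bar\bu,\bar p)=\mathscr S\big(\C(z),k(z,\bar\xi)\big)\subset\mathcal K .$$
These coefficients are admissible, because $z$ is nondecreasing in time and $\C$ is nonincreasing in each $z_i$. By Lemma \ref{lemS}, $\mathscr F$ has nonempty convex values.

Suppose that $(\bar\bu_n,\bar p_n)\wto(\bar\bu,\bar p)$. Then $\bar\xi_n\to\bar\xi$ uniformly on $Q$. By \eqref{stab} and Gr\"onwall's lemma, $z_n\to z$ uniformly. The coefficients therefore converge a.e., and Lemma \ref{lemS} shows that $\mathscr F$ has a closed graph for the weak topology.

Theorem \ref{BK} gives a point $(\bu,p)\in\mathscr F(\bu,p)$. Together with $z=\ZZ J\xi$, it is the required solution.
\end{proof}

\subsection{Proof of Theorems \ref{thC} and \ref{thD}}

Theorem \ref{thD} follows from Proposition \ref{propA} and Theorem \ref{thC}, with $\nu_n$ a sequence of standard mollifiers. It remains to prove Theorem \ref{thC}.

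Write $e_n=\eps(\bu_n)$, $\xi_n=(e_n,p_n)$ and $\C_n=\C(z_n)$, so that $z_n=\ZZ J_n\xi_n$. Along a subsequence, $(\bu_n,p_n)\wto(\bu,p)\in\mathcal K$. Let $e=\eps(\bu)$ and $\xi=(e,p)$. Our candidate for the limiting damage is the response to this weak limit:
$$z:=\ZZ\xi .$$
Constants below do not depend on $n$.

\vskip.2cm
\noindent\underline{Step I.} {\em The strains do not concentrate.} Apply Lemma \ref{meyers} at a.e.\ time, and use $V\subset L^6(\Omega)$. This bounds $e_n$ in $L^2(0,T;L^\sigma)$. By \eqref{est}, $e_n$ is also bounded in $L^\infty(0,T;L^2)$. Interpolation gives
\begin{equation}\label{Lr}
\|e_n\|_{L^r(Q)}\le C,\qquad r=4-4/\sigma>2 .
\end{equation}

\vskip.2cm
\noindent\underline{Step II.} {\em The displacements and pressures converge strongly in $L^2(Q)$.} For $0<\tau<\min\{1,T\}$, write $\delta\phi=\phi(\cdot+\tau)-\phi$ and $Q_\tau=(0,T-\tau)\times\Omega$.

Each component of $z_n$ is monotone in time with values in $[0,1]$. Hence $\|\delta z_n\|_{L^1(Q_\tau)}\le N|\Omega|\tau$. Define $\ell$ by $1/\ell+1/r=1/2$. Then \eqref{Lr} gives
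\begin{equation}\label{dC}
\|(\delta\C_n)e_n\|_{L^2(Q_\tau)}\le\|\delta\C_n\|_{L^\ell(Q_\tau)}\|e_n\|_{L^r(Q)}\le C\tau^{1/\ell}.
\end{equation}

Subtracting \eqref{w1} at the times $t+\tau$ and $t$, we find
\begin{equation}\label{diff}
\big(\C_n(t+\tau)\,\delta e_n,\eps(\bv)\big)-\alpha(\delta p_n,\nabla\cdot\bv)=\langle\delta\bF,\bv\rangle-\big((\delta\C_n)e_n,\eps(\bv)\big).
\end{equation}
Take $\bv=\delta\bu_n$, and use $\alpha\nabla\cdot\delta\bu_n=\delta\zeta_n-c_0\,\delta p_n$:
$$\lambda_1\|\delta e_n\|^2+c_0\|\delta p_n\|^2\le\|\delta\zeta_n\|_{V'}\|\delta p_n\|_V+\big(\|\delta\bF\|_{\bV'}+\|(\delta\C_n)e_n\|\big)\|\delta e_n\| .$$
The norms of $\delta\zeta_n$ in $L^2(0,T-\tau;V')$ and of $\delta\bF$ in $L^2(0,T-\tau;\bV')$ are at most $C\tau$. With \eqref{est} and \eqref{dC}, we obtain
\begin{equation}\label{trans}
\|\delta e_n\|^2_{L^2(Q_\tau)}+c_0\|\delta p_n\|^2_{L^2(Q_\tau)}\le C\tau^{1/\ell}.
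\end{equation}

If $c_0=0$, then $\alpha>0$. In that case \eqref{dC}--\eqref{trans} show that $\nabla\delta p_n\to0$ in $L^2(0,T-\tau;H^{-1}(\Omega))$ as $\tau\to0$, uniformly in $n$. For each $\eta>0$ there is $C_\eta$ with
$$\|\pi\|\le\eta\|\nabla\pi\|+C_\eta\|\nabla\pi\|_{H^{-1}}\qquad\forall\,\pi\in V .$$
Otherwise Rellich's theorem would produce an element of $V$ with unit $L^2$ norm and zero gradient.

In all cases, then, $\delta\bu_n$ and $\delta p_n$ tend to zero in $L^2(Q_\tau)$ as $\tau\to0$, uniformly in $n$. Both sequences $\bu_n$ and $p_n$ are bounded in $L^2(0,T;H^1)$. Simon's criterion \cite{simon} gives
\begin{equation}\label{strong}
\bu_n\to\bu,\qquad p_n\to p\qquad\text{in }L^2(Q).
\end{equation}

\vskip.2cm
\noindent\underline{Step III.} {\em The strain defect is bounded pointwise by the damage defect.} By \eqref{Lr}, we may pass to a further subsequence along which
$$|e_n-e|^2\wto\beta\ \text{ in }L^{r/2}(Q),\qquad |z_n-z|^2\overset{*}{\wto}\theta\ \text{ in }L^\infty(Q).$$
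Let $0\le\varphi\in C_c^\infty(Q)$, and test \eqref{w1} with $\varphi(\bu_n-\bu)$:
\begin{align*}
\int_Q\varphi\,\C_ne_n:(e_n-e)={}&\int_Q\varphi\,\bF\cdot(\bu_n-\bu)+\alpha\int_Qp_n\nabla\cdot\big(\varphi(\bu_n-\bu)\big)\\
&-\int_Q\C_ne_n:\big((\bu_n-\bu)\otimes\nabla\varphi\big).
\end{align*}
Every term on the right tends to zero, by \eqref{strong}. Also $\int_Q\varphi\,\C(z)e:(e_n-e)\to0$, by weak convergence. Subtracting these two limits gives
$$\int_Q\varphi\,\C_n(e_n-e):(e_n-e)=\int_Q\varphi\,\big(\C(z)-\C_n\big)e:(e_n-e)+o(1).$$
By Assumption \ref{A1} and Young's inequality,
$$\frac{\lambda_1}2\int_Q\varphi|e_n-e|^2\le\frac{L^2}{2\lambda_1}\int_Q\varphi\,|e|^2|z_n-z|^2+o(1).$$
The function $\varphi|e|^2$ is integrable and does not depend on $n$. Letting $n\to\infty$, and recalling that $\varphi$ is arbitrary, we get
\begin{equation}\label{key}
\beta\le(L/\lambda_1)^2\,|e|^2\,\theta\qquad\text{a.e.\ in }Q .
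\end{equation}

\vskip.2cm
\noindent\underline{Step IV.} {\em Both defects vanish.} Let $0\le\psi\in C_c(Q)$ and $\Psi(t,x)=\int_t^T\psi(\tau,x)\,d\tau$. Apply \eqref{stab} to the inputs $J_n\xi_n$ and $\xi$, with the latter in the role of $\tilde\xi$. Multiply by $\psi$ and integrate:
\begin{equation}\label{weighted}
\int_Q\psi|z_n-z|^2\le C\int_Q\Psi\Big[(1+|\xi|^2)|z_n-z|^2+|J_n\xi_n-\xi|^2\Big].
\end{equation}
By Jensen's inequality,
$$|J_n\xi_n-\xi|^2\le2J_n\big(|\xi_n-\xi|^2\big)+2|J_n\xi-\xi|^2 .$$
The last term tends to zero in $L^1(Q)$. Since $\Psi$ is nonnegative and uniformly continuous, the adjoint of $J_n$ satisfies $J_n^*\Psi\le\Psi+o(1)$ uniformly on $Q$. Together with \eqref{strong}, this yields
$$\limsup_{n\to\infty}\int_Q\Psi|J_n\xi_n-\xi|^2\le2\int_Q\Psi\beta .$$
Pass to the limit in \eqref{weighted} and insert \eqref{key}. As $\psi$ is arbitrary,
$$\theta(t,x)\le C\int_0^t\big(1+|\xi(\tau,x)|^2\big)\,\theta(\tau,x)\,d\tau\qquad\text{a.e.\ in }Q .$$

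For a.e.\ $x$, the function $\theta(\cdot,x)$ is bounded and $|\xi(\cdot,x)|^2$ is integrable on $(0,T)$. Gr\"onwall's lemma gives $\theta=0$. Then \eqref{key} gives $\beta=0$. Hence $z_n\to z$ and $e_n\to e$ in $L^2(Q)$.

\vskip.2cm
\noindent\underline{Step V.} {\em The limit is a solution.} We now have $J_n\xi_n\to\xi$ in $L^2(Q)$. Therefore $\C(z_n)\to\C(z)$ and $k(z_n,J_n\xi_n)\to k(z,\xi)$ in measure. By Lemma \ref{lemS},
$$(\bu,p)\in\mathscr S\big(\C(z),k(z,\xi)\big).$$
The rate law holds by the definition of $z$. This completes the proof. \qed

\section{Plate Problem -- Existence of Solutions}

We first solve \eqref{red} with a given right side. Inertia is then added by a second fixed point argument. That argument uses the norm $|\cdot|_*$, in which the inertial term is compact.

\subsection{Proof of Theorem \ref{thP} for $\rho=0$}

\begin{lemma}\label{lemQ}
For every $\gamma\in L^2(\omega_T)$ there is exactly one $\kappa\in L^2(\omega_T)$ with
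\begin{equation}\label{qs}
\kappa+B\MM\kappa=\gamma .
\end{equation}
The moment $m[\gamma]:=\MM\kappa$ satisfies
\begin{equation}\label{mest}
\|m[\gamma](t)\|^2+\int_0^t\|\partial_tm[\gamma]\|^2d\tau\le C\Big(1+\int_0^t\|\gamma\|^2d\tau\Big).
\end{equation}
If $\gamma_n$ is bounded in $L^2(\omega_T)$ and $|\gamma_n-\gamma|_*\to0$, then $m[\gamma_n]\wto m[\gamma]$ in $H^1(0,T;L^2(\omega))$.
\end{lemma}

\begin{proof}
By \eqref{M1}, the map $\kappa\mapsto\gamma-B\MM\kappa$ is a contraction for the norm $\|e^{-\Lambda t}\kappa\|_{L^2(\omega_T)}$ when $\Lambda$ is large. This gives existence and uniqueness. By \eqref{M2},
$$\|\kappa(t)\|^2\le2\|\gamma(t)\|^2+C\Big(1+\int_0^t\|\kappa\|^2d\tau\Big).$$
Gr\"onwall's lemma, followed by \eqref{M2} again, gives \eqref{mest}.

For the last claim, write $m_n=m[\gamma_n]=\MM\kappa_n$ and $m=m[\gamma]=\MM\kappa$. Set $\hat\kappa_n=\kappa+\gamma_n-\gamma$. By Corollary \ref{corM},
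$$\epsilon_n:=\sup_t\|\MM\hat\kappa_n(t)-m(t)\|_{L^{3/2}}\to0 .$$
We have $\kappa_n-\hat\kappa_n=-B(m_n-m)$. The estimate \eqref{M1} and the $L^{3/2}$ bound for $B$ therefore give
$$\|m_n(t)-m(t)\|_{L^{3/2}}\le\epsilon_n+C\int_0^t\|m_n-m\|_{L^{3/2}}\,d\tau .$$
Hence $m_n\to m$ in $C([0,T];L^{3/2}(\omega))$. By \eqref{mest}, the convergence also holds weakly in $H^1(0,T;L^2(\omega))$.
\end{proof}

If $\rho=0$, take $\gamma=\mathcal Rf$. Then $\kappa=\mathcal Rf-B\MM\kappa$ belongs to $C([0,T];\Delta\W)$. Thus $\kappa=\Delta w$ for some $w\in C([0,T];\W)$, and $w$ solves \eqref{red}. \qed

\subsection{Proof of Theorem \ref{thP} for $\rho>0$}

Given $\gamma\in L^2(\omega_T)$, let $w$ solve the linear plate equation
\begin{equation}\label{linplate}
\rho\langle w_{tt},v\rangle+D_*(\Delta w,\Delta v)=\langle f,v\rangle-(m[\gamma],\Delta v)\qquad\forall\,v\in\W,
\end{equation}
with initial data $(w_0,w_1)$. The right side belongs to $H^1(0,T;\W')$. The standard theory of second order evolution equations gives a unique solution in $C([0,T];\W)\cap C^1([0,T];L^2(\omega))$.

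The energy estimate follows by testing with $w_t$ in a Galerkin approximation and integrating the right side by parts in time. Combined with \eqref{mest}, it reads
\begin{equation}\label{west}
\rho\|w_t(t)\|^2+\|\Delta w(t)\|^2\le C\Big(1+\int_0^t\|\gamma\|^2d\tau\Big).
\end{equation}
Define
$$\mathscr G(\gamma)=\Delta w+Bm[\gamma]=\mathcal R(f-\rho w_{tt}),$$
where the second equality is \eqref{linplate}.

\vskip.2cm
\noindent\underline{Step I.} {\em An invariant set.} By \eqref{mest} and \eqref{west}, there is $C_1$ such that
$$\|\mathscr G(\gamma)(t)\|^2\le C_1\Big(1+\int_0^t\|\gamma\|^2d\tau\Big).$$
Consequently $\mathscr G$ maps the convex set
$$\mathcal K_p=\big\{\gamma:\ \|\gamma(t)\|^2\le C_1e^{C_1t}\text{ for a.e. }t\big\}$$
into itself. This set is weakly compact in $L^2(\omega_T)$, and hence closed for $|\cdot|_*$.

\vskip.2cm
\noindent\underline{Step II.} {\em Compactness.} For $\gamma\in\mathcal K_p$,
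$$\int_0^t\mathscr G(\gamma)\,d\tau=\int_0^t\mathcal Rf\,d\tau-\rho\,\mathcal R\big(w_t(t)-w_1\big).$$
These functions are uniformly Lipschitz in $t$ with values in $L^2(\omega)$. By \eqref{west} and the compactness of $\mathcal R$ on $L^2(\omega)$, their values lie in a fixed compact set. By the Arzel\`a--Ascoli theorem, $\mathscr G(\mathcal K_p)$ is relatively compact for $|\cdot|_*$.

\vskip.2cm
\noindent\underline{Step III.} {\em Continuity.} Let $\gamma_n,\gamma\in\mathcal K_p$ with $|\gamma_n-\gamma|_*\to0$. By Lemma \ref{lemQ} and the linearity of \eqref{linplate}, we have $\mathscr G(\gamma_n)\wto\mathscr G(\gamma)$ in $L^2(\omega_T)$. By Step II, the convergence holds for $|\cdot|_*$.

\vskip.2cm
Theorem \ref{BK}, applied to this single-valued map, gives $\gamma=\mathscr G(\gamma)$. Let $\kappa$ be the corresponding solution of \eqref{qs}. Then
$$\kappa=\gamma-Bm[\gamma]=\Delta w .$$
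Hence $m[\gamma]=\MM(\Delta w)$, and \eqref{linplate} becomes \eqref{red}. \qed

\section{Uniqueness -- Proof of Theorem \ref{thU}}

\subsection{Quasi-static Plate}

By Section \ref{secB}, the curvature of any weak solution solves \eqref{qs} with $\gamma=\mathcal Rf$. Lemma \ref{lemQ} determines $\Delta w$, and hence $w$. Lemma \ref{lemF} then determines $\zeta$ and $p$. For two loads, \eqref{M1} gives
$$\|\Delta(w-\tilde w)(t)\|\le\frac1{D_*}\|(f-\tilde f)(t)\|_{\W'}+\frac{2k_2}{D_*}\int_0^t\|\Delta(w-\tilde w)\|\,d\tau .$$
The stated bound follows from Gr\"onwall's lemma.

\subsection{Dry Damage Problem}

Let $(\bu,z)$ and $(\tilde\bu,\tilde z)$ be weak solutions, with $\tilde e\in L^2(0,T;L^\infty)$. Subtract the two equations \eqref{w1} and test with $\bu-\tilde\bu$. This gives
$$\lambda_1\|e-\tilde e\|\le L\|\tilde e\|_{L^\infty}\|z-\tilde z\| .$$
Since $G$ does not depend on $p$, we may use \eqref{stab} with the inputs $(e,0)$ and $(\tilde e,0)$. Integration over $\Omega$ yields
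$$\|(z-\tilde z)(t)\|^2\le C\int_0^t\big(1+\|\tilde e\|^2_{L^\infty}\big)\|z-\tilde z\|^2d\tau .$$
Thus $z=\tilde z$, and then $\bu=\tilde\bu$. \qed

\section{Appendix A: Fixed Points of Correspondences}

A correspondence $\mathscr F$ on a set $X$ assigns a subset $\mathscr F(x)\subset X$ to each $x\in X$. It has a closed graph if $\{(x,y):y\in\mathscr F(x)\}$ is closed in $X\times X$. We use the following theorem \cite[Chapter 17]{AB}.

\begin{theorem}[Bohnenblust--Karlin]\label{BK}
Let $X$ be a nonempty, closed, convex subset of a locally convex Hausdorff space. Let $\mathscr F$ be a correspondence on $X$ with a closed graph and nonempty convex values, all contained in one compact subset of $X$. Then $x\in\mathscr F(x)$ for some $x\in X$.
\end{theorem}

\section{Appendix B: Time Discretization for the Linear Problem}

\begin{proof}[Proof of Theorem \ref{thL}]
\underline{Approximate Solutions:} Let $\tau=T/M$ and $t_j=j\tau$. Let $\sC^j$, $\sk^j$ and $S^j$ be the averages over $(t_{j-1},t_j)$. Put $\sC^0=\sC^1$ and $\bF^j=\bF(t_j)\in\bV'$. Then $\sC^j\le\sC^{j-1}$.

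Start from $(\bu^0,p^0)=(\bu_0,p_0)$, and write $e^j=\eps(\bu^j)$ and $\zeta^j=c_0p^j+\alpha\nabla\cdot\bu^j$. We seek $(\bu^j,p^j)\in\bV\times V$ such that, for all $(\bv,q)\in\bV\times V$,
\begin{align*}
(\sC^je^j,\eps(\bv))-\alpha(p^j,\nabla\cdot\bv)&=\langle\bF^j,\bv\rangle,\\
(\zeta^j-\zeta^{j-1},q)+\tau(\sk^j\nabla p^j,\nabla q)&=\tau\langle S^j,q\rangle .
\end{align*}
For $(\bv,q)=(\bu^j,p^j)$, the coupling terms in the unknowns cancel when the equations are added. The problem is thus coercive, and the Lax--Milgram lemma applies.

\vskip.2cm
\noindent\underline{Energy Estimates:} Let $E^j=\frac12(\sC^je^j,e^j)+\frac{c_0}2\|p^j\|^2$. Take $\bv=\bu^j-\bu^{j-1}$ and $q=p^j$, and add. Convexity and $\sC^j\le\sC^{j-1}$ give
$$E^j-E^{j-1}+\tau k_1\|\nabla p^j\|^2\le\langle\bF^j,\bu^j-\bu^{j-1}\rangle+\tau\langle S^j,p^j\rangle .$$
Summation by parts bounds every partial sum of the first term on the right by
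$$C\|\bF\|_{H^1(0,T;\bV')}\max_{0\le j\le M}\|\bu^j\|_{\bV} .$$
Young's inequality then yields
$$\max_j\big(\|\bu^j\|^2_{\bV}+c_0\|p^j\|^2\big)+\tau\sum_{j=1}^M\|p^j\|_V^2\le C\,\mathrm{DATA}.$$
The second equation also gives
$$\|\zeta^j-\zeta^{j-1}\|_{V'}\le\tau\big(k_2\|p^j\|_V+\|S^j\|_{V'}\big).$$

\vskip.2cm
\noindent\underline{Existence:} Along a subsequence, the piecewise constant interpolants of $(\bu^j,p^j)$ converge weakly in $L^2(0,T;\bV\times V)$ to some $(\bu,p)$. The piecewise affine interpolants of $\zeta^j$ converge weakly in $H^1(0,T;V')$. They differ from the piecewise constant ones by $O(\tau)$ in $L^2(0,T;V')$. Their limit is therefore $\zeta=c_0p+\alpha\nabla\cdot\bu$, and $\zeta(0)=\zeta_0$.

The interpolated coefficients converge boundedly in measure, and the interpolated sources converge strongly. Passing to the limit gives \eqref{w1}--\eqref{w2}. The estimate \eqref{est} follows from weak lower semicontinuity.
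\end{proof}

\end{document}
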